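\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=magenta,linkcolor=magenta]{hyperref}
\usepackage[nameinlink,noabbrev,capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Maj}{Maj}

\title{Juntas Saturate the Hardcore Lemma, One Block at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Impagliazzo's hardcore lemma turns mild hardness against circuits of size $s$ into a distribution on which circuits of size about $s\gamma^2$ have advantage at most $\gamma$. Following Blanc, Hayderi, Koch, and Tan [FOCS 2024], Kumar showed that the factor $\gamma^2$ is necessary whenever $s\ge 1/\gamma^{2+\eps}$ for a constant $\eps>0$. We give a simpler proof of Kumar's theorem over its whole parameter range. In place of $4$-wise uniform generators and the fourth-moment method, we apply one elementary fact a constant number of times: the majority of $B$ random signs has correlation about $1/\sqrt{B}$ with each of them.
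\end{abstract}

\section{Introduction}

Suppose that no circuit of size $s$ computes $f:\{0,1\}^n\to\{\pm1\}$ on more than a $1-\delta$ fraction of inputs. Is there one distribution on which all small circuits do little better than guessing? Impagliazzo's hardcore lemma says that there is. The distribution can even be taken \emph{$\delta$-smooth}, meaning that no input has probability above $1/(\delta 2^n)$.

\begin{theorem}[\cite{Imp95,KS99,BHK09}]
\label{thm:hardcore}
Let $\delta,\gamma\in(0,\frac12)$ and $s\ge\Omega(\log(1/\delta)/\gamma^2)$, and let $f$ be as above. There are a $\delta$-smooth distribution $H$ and a size bound $s'=\Omega\bigl(s\gamma^2/\log(1/\delta)\bigr)$ such that every circuit $C$ of size at most $s'$ satisfies
\[\Pr_{x\sim H}[C(x)=f(x)]\le \frac12+\gamma.\]
\end{theorem}

Must the size drop by a factor of $\gamma^2$? Lu, Tsai, and Wu \cite{LTW11} showed that a restricted class of proofs cannot avoid the drop. Blanc, Hayderi, Koch, and Tan \cite{BHKT24} gave the first unconditional answer, for constant $\delta$ and $\gamma\ge\Omega(1/\sqrt n)$, by analyzing a majority of random functions on disjoint inputs. Kumar \cite{Kum25} then proved the following theorem, in which $\gamma$ may be exponentially small and $H$ need not be smooth.

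\begin{theorem}[{\cite[Theorem 3]{Kum25}}]
\label{thm:main}
Fix a constant $\eps>0$. Let $\delta\in(0,0.49)$ and $\gamma\in(0,\frac12)$, and let $n,s$ be positive integers with $n\le s\le 10^{-5}\cdot 2^n/n$ and $s\ge 1/\gamma^{2+\eps}$.\footnote{The upper bound on $s$ is written $O(2^n/n)$ in \cite{Kum25}, where the constant is likewise taken sufficiently small.} There is a function $f:\{0,1\}^n\to\{\pm1\}$ with two properties.
\begin{itemize}
\item Every circuit $C$ of size at most $s$ satisfies
\[\Pr_{x\sim\{0,1\}^n}[C(x)=f(x)]\le 1-\delta.\]
\item For every distribution $H$ on $\{0,1\}^n$, some circuit $C$ of size $O_\eps(s\gamma^2)$ satisfies
\[\Pr_{x\sim H}[C(x)=f(x)]\ge\frac12+\gamma.\]
\end{itemize}
\end{theorem}

Kumar's proof is the simplest that we know of. It takes $f$ to be a random junta, so the first item follows from Shannon's counting argument. The work is in the second item, for which Kumar extends a construction of Andreev, Clementi, and Rolim \cite{ACR97} (see also Trevisan \cite{Tre09}) in three stages.
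\begin{itemize}
\item Finite-field arithmetic gives a $4$-wise uniform generator whose output is the truth table of a small circuit. This output is used to mask $f$.
\item The distribution $H$ is conditioned on each subcube of a partition. Berger's fourth-moment inequality \cite{Ber97} and Cauchy--Schwarz show that the masked function is biased there with constant probability.
\item A seed is fixed that works for a constant fraction of the subcubes, and the signs of the biases are stored in a table.
\end{itemize}

In this note we keep the random junta and the counting argument, and replace these three stages by the following identity. Its proof is a short induction that uses no pseudorandom generator and no moment inequality, and in which $H$ does not appear.

\begin{theorem}
\label{thm:blocks}
Split $x\in\{0,1\}^k$ into nonempty blocks $x_0,x_1,\dots,x_t$, and let $\ell$ be the number of bits outside $x_0$. There is a number $\rho\ge 2^{-(\ell+t)/2}$, depending only on the block lengths, with the following property. For every $g:\{0,1\}^k\to\{\pm1\}$, there are jointly distributed random $\pm1$-valued functions $r_0,\dots,r_t$ such that
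\[\E\bigl[r_0(x_0)\,r_1(x_1)\cdots r_t(x_t)\bigr]=\rho\cdot g(x)\qquad\text{for every }x\in\{0,1\}^k.\]
\end{theorem}

The ideas in \Cref{thm:blocks} are known in other settings. Masking and then taking majorities is the idea of \cite{ACR97,Kum25}. Our inductive step is the classical random access code with shared randomness of Ambainis, Leung, Man\v{c}inska, and Ozols \cite[Section 2]{ALMO08}, which is a pointwise form of the ``unbalancing lights'' argument \cite[Section 2.5]{AS}. Paw{\l}owski and \.Zukowski \cite{PZ10} concatenate entanglement-assisted random access codes in the way we concatenate classical ones. The resulting correlation bound also follows from the iterated Khintchine inequality, as used for unbalancing lights in higher dimensions; see \cite{AP19}. Our contribution is the observation that, under the hypothesis $s\ge1/\gamma^{2+\eps}$, a constant number of blocks suffices for \Cref{thm:main}, so nothing has to be derandomized.

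\subsection{Proof Overview}

A random function $g$ on $k$ bits is hard for circuits of size $s\approx 2^k/k$. A function of $m\approx k-\log(1/\gamma^2)$ bits costs only $O(2^m/m)$ gates, which is about $s\gamma^2$. We therefore want to remove about $\log(1/\gamma^2)$ variables from $g$ while losing a factor of about $\sqrt2$ in correlation per variable.

To remove a block $y$ of $b$ variables from $g(u,y)$, pick a truly random function $r(y)$, and let $h(u)$ be the majority of $g(u,y)r(y)$ over all $y$. At every input, $h(u)r(y)$ predicts $g(u,y)$ with advantage about $2^{-b/2}$. We can afford to store all of $r$ as long as $b\le m$. This already proves the theorem when $s\ge1/\gamma^4$.

For smaller $s$, a truly random mask on all the unwanted variables is too expensive. But $h$ is again a Boolean function, so we can remove $m$ variables, apply the same step to $h$, and continue. Each round loses only a constant factor beyond the $\sqrt2$ per variable. The hypothesis $s\ge1/\gamma^{2+\eps}$ gives $m\ge\eps\log(1/\gamma)$, so $\lceil 2/\eps\rceil$ rounds are enough.

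\section{Preliminaries}

Logarithms are binary. Circuits may use any gate of fan-in $2$, and size is the number of gates. We read an output bit $a$ as the sign $(-1)^a$, so multiplying two outputs costs one XOR gate. Like \cite{Kum25}, we use two textbook results.
\begin{itemize}
\item \emph{Lupanov's theorem} \cite{Lup58}: every Boolean function of at most $m$ bits, $m\ge1$, has a circuit of size $O(2^m/m)$.
\item \emph{Hoeffding's inequality} \cite{Hoe63}: for $\eta>0$, the probability that $N$ independent fair coins give more than $(\frac12+\eta)N$ heads is at most $e^{-2\eta^2N}$.
\end{itemize}
The only other ingredient is the standard computation of the influence of majority. For a list $Z$ of signs, let $\Maj(Z)$ be $1$ if their sum is nonnegative and $-1$ otherwise.

\begin{lemma}
\label{lem:maj}
Let $B\ge2$ be even and let $Z$ be uniform in $\{\pm1\}^B$. For every $i$,
\[\E[\Maj(Z)\,Z_i]=\mu_B\coloneqq 2^{-B}\binom{B}{B/2}\ge\frac1{\sqrt{2B}}.\]
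\end{lemma}

\begin{proof}
If the other $B-1$ signs sum to $-1$, then $\Maj(Z)=Z_i$. Otherwise $\Maj(Z)$ does not depend on $Z_i$. So the expectation is the probability of the first case, which is $2^{-(B-1)}\binom{B-1}{B/2}=\mu_B$. Finally,
\[\mu_B^2=\prod_{j=1}^{B/2}\Bigl(1-\frac1{2j}\Bigr)^2\ge\frac14\prod_{j=2}^{B/2}\Bigl(1-\frac1j\Bigr)=\frac1{2B}.\qedhere\]
\end{proof}

\section{Tightness of the Hardcore Lemma}

We begin with the identity.

\begin{proof}[Proof of \Cref{thm:blocks}]
We induct on $t$. For $t=0$, take $r_0=g$ and $\rho=1$.

For $t\ge1$, write $x=(u,y)$, where the last block $y=x_t$ has $b$ bits, and put $B=2^b$. Choose $r_t:\{0,1\}^b\to\{\pm1\}$ uniformly at random and define
\[h(u)\coloneqq\Maj\Bigl(\bigl(g(u,z)\,r_t(z)\bigr)_{z\in\{0,1\}^b}\Bigr).\]
For fixed $u$, the $B$ signs $Z_z=g(u,z)r_t(z)$ are independent and uniform. We have $h(u)=\Maj(Z)$ and $r_t(y)=g(u,y)Z_y$, so \Cref{lem:maj} gives
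\[\E_{r_t}[h(u)\,r_t(y)]=\mu_B\cdot g(u,y).\]
Once $r_t$ is chosen, $h$ is a $\pm1$-valued function of the blocks $x_0,\dots,x_{t-1}$. Draw $r_0,\dots,r_{t-1}$ by applying the inductive hypothesis to $h$. The constant $\rho'\ge2^{-(\ell-b+t-1)/2}$ in that hypothesis does not depend on $h$, and hence
\[\E\bigl[r_0(x_0)\cdots r_t(x_t)\bigr]=\E_{r_t}\bigl[\rho'\,h(u)\,r_t(y)\bigr]=\rho'\mu_B\cdot g(x).\]
Since $\mu_B\ge2^{-(b+1)/2}$, the number $\rho\coloneqq\rho'\mu_B$ is at least $2^{-(\ell+t)/2}$.
\end{proof}

It remains to count circuits and choose the block lengths.

\begin{proof}[Proof of \Cref{thm:main}]
Note that $s>1/\gamma^2>4$. Let $k\coloneqq\lceil\log(10^5s\log s)\rceil$. Then $k\le n\le s\le 2^k$ and $2^k/k=O(s)$. Choose $g:\{0,1\}^k\to\{\pm1\}$ uniformly at random, and let $f$ apply $g$ to the first $k$ bits of its input.

\medskip\noindent\emph{First item.} We argue as in \cite{Kum25}. Circuits of size at most $s$ on $k$ inputs compute at most $(16(k+s)^2)^s\le s^{5s}$ functions. By Hoeffding's inequality, each of these agrees with $g$ on more than a $0.51$ fraction of inputs with probability at most $e^{-2^k/5000}\le s^{-20s}$. So with probability at least $1-s^{-15s}$, none of them does. Fix such a $g$. Setting the last $n-k$ inputs of a circuit of size at most $s$ leaves a circuit of size at most $s$ on $k$ inputs. Averaging over these settings, the circuit agrees with $f$ with probability at most $0.51<1-\delta$.

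\medskip\noindent\emph{Second item.} Put
\[d\coloneqq\lceil2/\eps\rceil,\qquad \ell\coloneqq\max\bigl\{0,\ \lfloor\log(1/\gamma^2)\rfloor-d-2\bigr\},\qquad m\coloneqq k-\ell,\]
so that $\gamma^2\le2^{-\ell}\le2^{d+3}\gamma^2$. Then $2^m\ge s\gamma^2\ge\gamma^{-\eps}$, which gives $m\ge1$ and $dm\ge\log(1/\gamma^2)\ge\ell$. We can therefore split the inputs of $g$ into a block $x_0$ of $m$ bits and $t\le d$ further nonempty blocks of at most $m$ bits each.

Apply \Cref{thm:blocks} to these blocks. We have $\rho\ge2\gamma$: if $\ell=0$, then $t=0$ and $\rho=1$, and otherwise $\ell+t\le\log(1/\gamma^2)-2$. Thus the random function $C(x)\coloneqq r_0(x_0)\cdots r_t(x_t)$, which ignores the last $n-k$ bits of $x$, satisfies
\[\Pr_C[C(x)=f(x)]=\frac{1+\rho}2\ge\frac12+\gamma\qquad\text{for every }x\in\{0,1\}^n.\]
Given any $H$, average this over $x\sim H$. Some outcome of $C$ then has $\Pr_{x\sim H}[C(x)=f(x)]\ge\frac12+\gamma$.

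Every outcome of $C$ is a product of at most $d+1$ functions of at most $m$ bits each. By Lupanov's theorem and the bound $k=m+\ell\le(d+1)m$, it has a circuit of size
\[O\Bigl(d\cdot\frac{2^m}m\Bigr)=O\Bigl(d^2\cdot2^{-\ell}\cdot\frac{2^k}k\Bigr)=O\bigl(d^2\,2^d\cdot s\gamma^2\bigr)=O_\eps(s\gamma^2).\qedhere\]
\end{proof}

\begin{remark}
The second item holds for every $g$, so a random junta satisfies both items with probability at least $1-s^{-15s}$. This recovers the high-probability form of Kumar's result. The proof also gives one explicit distribution over circuits that works for all $H$ at once.
\end{remark}

\begin{remark}
For $t\ge2$, the combined mask $r_1(x_1)\cdots r_t(x_t)$ is not $4$-wise uniform. If $x_1$ and $x_2$ each range over two values and the other blocks are fixed, the four resulting signs always multiply to $1$. So the argument is not an instance of \cite[Lemma 1]{Kum25} with a different generator.
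\end{remark}

\begin{remark}
In both proofs, the constant in $O_\eps(s\gamma^2)$ depends on the fixed $\eps$. As $\eps\to0$, ours grows as $2^{O(1/\eps)}$, whereas \cite[Remark 1]{Kum25} gives $O(1/\eps)$. That remark rests on an optimal approximation theorem for arbitrary functions \cite[Theorem 4]{Kum25}, which we neither use nor reprove. Limited independence therefore still gives the better bound when $s=1/\gamma^{2+o(1)}$, outside the range of \Cref{thm:main}.
\end{remark}

\end{document}
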